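\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sgn}{\mathrm{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Period annuli with parallel lines of nonsmoothness]{Period annuli in planar piecewise linear differential systems with any number of parallel lines of nonsmoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{34A36, 34C25, 12H05}
\keywords{Piecewise linear systems, period annuli, Poincar\'e half-maps, composition condition}

\begin{abstract}
We characterize the crossing period annuli of planar piecewise linear systems with $n$ parallel lines of discontinuity by a cancellation rule on the parameters. For each $n$, the rule holds outside a finite set of eigenvalue ratios, and this set cannot be empty when $n\ge2$. For three zones we find all the exceptions. For every $n$ and all spectra, the conditions for the return map to be the identity are semialgebraic.
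\end{abstract}

\maketitle

\section{Introduction}

A period annulus of a planar differential system is an annulus filled with periodic orbits. Recognizing one from the coefficients of the system is the global version of the center problem. This paper treats that question for the piecewise linear systems
\begin{equation}\label{s1}
\dot{\mathbf x}=A_i\mathbf x+\mathbf b_i\quad\text{if}\quad x_i<x<x_{i+1},\qquad i=0,\dots,n,
\end{equation}
where $\mathbf x=(x,y)$, $A_i=(a^i_{jk})_{2\times2}$, $\mathbf b_i=(b^i_1,b^i_2)$, and $-\infty\le x_0<x_1<\dots<x_{n+1}\le+\infty$. No continuity is assumed on the lines $\Sigma_i=\{x=x_i\}$, $1\le i\le n$.

A point of $\Sigma_i$ is a crossing point if both adjacent fields are transversal to $\Sigma_i$ there and point to the same side. A \emph{crossing period annulus} is an open annulus of periodic orbits that meet every $\Sigma_i$, and only at crossing points. Asking for all the lines is no restriction. Unvisited zones can be discarded, because $x_0$ and $x_{n+1}$ may be finite, and an annulus inside one zone belongs to a linear center.

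The case $n=1$ is well understood. In \cite{FPTT}, Freire et al.\ determined when two foci produce a center at infinity. In \cite{CFN}, Carmona, Fern\'andez-S\'anchez \& Novaes characterized all crossing period annuli. In \cite{XY}, Xu \& Yu showed that there are at most three crossing limit cycles. For $n=2$, period annuli have been studied in particular families, such as those with Hamiltonian zones (see \cite{PR}). For arbitrary $n$, Chen et al.\ \cite{CLZZ} described the dynamics at infinity of $\dot x=F(x)-y$, $\dot y=x$, and left the center problem there open when $F$ is even only for large $|x|$. Our goal is to extend the characterization of \cite{CFN} to any number of lines.

As shown in Subsection \ref{sec:cf}, a crossing period annulus requires all the $a_{12}^i$ to be nonzero and of one sign. System \eqref{s1} then takes the form
\begin{equation}\label{cf}
\dot x=F(x)-y,\qquad \dot y=g(x),
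\end{equation}
with $F(x)=T_ix+b_i$ and $g(x)=D_ix-a_i$ in the $i$th zone. An annulus also requires the return map to be defined somewhere, which is the open condition
\begin{itemize}
\item[(H)] some orbit crosses successively $\Sigma_n,\dots,\Sigma_1$, then $\Sigma_1,\dots,\Sigma_n$, and then $\Sigma_n$ again.
\end{itemize}

Let $G$ be a continuous primitive of $g$, and consider the curve $(f,h)=(F(x),G(x))$. Its part coming from the $i$th zone lies on a curve $\Pi_{2i}$. This is the vertical line $f=b_i$ if $T_i=0$, and the graph $h=Q(f)$ of a polynomial of degree at most two if $T_i\neq0$. For $1\le i\le n$, let $\Pi_{2i-1}$ be the horizontal line $h=G(x_i)$ and put
\[
p_{2i-1}=(F(x_i^-),G(x_i)),\qquad p_{2i}=(F(x_i^+),G(x_i)).
\]
The \emph{word} of the system is the sequence of curves and points
\[
W=(\Pi_0,p_1,\Pi_1,p_2,\dots,p_{2n},\Pi_{2n}).
\]
We say that $W$ \emph{collapses} if the cancellations
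\begin{equation}\label{cancel}
(p,\Pi,p)\longrightarrow(p),\qquad(\Pi,p,\Pi)\longrightarrow(\Pi)
\end{equation}
reduce it to a single letter. Their order is irrelevant, since they remove the backtracking of a walk in a graph. Thus collapsing is decided by comparing finitely many rational functions of the parameters.

A zone is \emph{resonant, with ratio $\rho$}, if its eigenvalues are nonzero and their quotient is a rational number $\rho$ with $|\rho|>1$. Our main result is the following.

\begin{theorem}\label{main}
For every $n\ge1$ there is a finite set $\cR_n\subset\Q$ with the following property. Suppose that no zone of system \eqref{cf} is resonant with ratio in $\cR_n$. Then the system has a crossing period annulus if and only if {\rm(H)} holds, $\sgn(T_n)=-\sgn(T_0)$, and $W$ collapses.
\end{theorem}

The theorem allows any number of equilibria, on or off the lines, and any sliding segments. It never excludes foci, centers, saddles of zero trace, repeated or zero eigenvalues, or irrational ratios.

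Geometrically, $W$ collapses when the curve $(F,G)$, with its jumps filled in, can be pulled back onto $\Pi_0$ by erasing arcs that it retraces. This is a piecewise linear form of Cherkas' center condition \cite{Ch} and of the tree composition condition of Brudnyi \& Yomdin \cite{BY}. The content of the theorem is its necessity. For $n=1$ and $x_1=0$, under the sign condition, collapsing means
\[
b_0=b_1,\qquad a_1T_0-a_0T_1=0,\qquad T_0^2D_1-T_1^2D_0=0 .
\]
So \cite[Theorem 1]{CFN} is the statement for $n=1$, with $\cR_1=\emptyset$.

One would like to take $\cR_n=\emptyset$ for all $n$, but this is false. The next result gives the complete answer for three zones.

\begin{theorem}\label{three}
Let $n=2$. System \eqref{cf} has a crossing period annulus if and only if {\rm(H)} holds together with one of the following conditions.
\begin{enumerate}[\rm(a)]
\item $\sgn(T_2)=-\sgn(T_0)$ and $W$ collapses.
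\item Up to the changes $(t,x)\mapsto(-t,-x)$ and $(t,y)\mapsto(t/c,cy+c')$,
\[
2T_1^2=9D_1\ne0,\quad g(x_1^+)=0,\quad F(x_1^+)=-2,\quad F(x_2^-)=1,
\]
and the numbers $e_L=F(x_1^-)$ and $e_R=F(x_2^+)$ satisfy $|e_R|<1$ and $e_L=4e_R/(1+e_R^2)$. Moreover, either $e_R=T_0=T_2=0$, or $e_R\neq0$, $2T_i^2=9D_i\neq0$ for $i=0,2$, and
\[
3g(x_1^-)=T_0(e_L-4/e_L),\qquad 3g(x_2^+)=T_2(e_R-1/e_R).
\]
\end{enumerate}
\end{theorem}

In case (b) the middle zone has a node of ratio $2$ on its boundary. The examples in Remark \ref{examples} show that the smallest possible $\cR_2$ is $\{2\}$, and that $\cR_n$ must contain $2$ and $-2$ for $n\ge3$. We do not determine $\cR_n$ for $n\geq3$, since its finiteness comes from a compactness argument. The next statement, however, needs no assumption on the spectra.

\begin{theorem}\label{semi}
For every $n\geq1$ there is a semialgebraic set $\mathcal C_n$ in the space of the parameters $x_1,\dots,x_n$ and $T_i,D_i,a_i,b_i$ such that system \eqref{cf} has a crossing period annulus if and only if {\rm(H)} holds and its parameters lie in $\mathcal C_n$.
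\end{theorem}

The theorems are proved in Section \ref{sec:proof} with the tools of Section \ref{sec:prel}. The starting point is the rational $1$-form in the integral characterization of half-maps by Carmona \& Fern\'andez-S\'anchez \cite{CF}. An annulus gives a cycle of identities between such forms. We study it with the differential algebra of Ax \cite{Ax} and Rosenlicht \cite{Ro}, cutting the cycle into shorter ones. Zones of zero trace are handled by a special case of a theorem of Cohen \cite{Co}, which Brudnyi \cite{Br} applied to the center problem for rectangular paths. Related freeness results for words in transcendental maps are due to Panazzolo \cite{Pa}. The idea of obtaining finitely many exceptions from an Ax-type statement by compactness appears in Zilber \cite{Zi}.

\section{Transition maps and words: some preliminary results}\label{sec:prel}

Subsection \ref{sec:cf} derives the canonical form. Subsections \ref{sec:maps} and \ref{sec:words} express the return map in terms of the word. Subsections \ref{sec:roots} and \ref{sec:cycles} contain the algebraic lemmas.

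\subsection{Canonical form}\label{sec:cf}
We adapt the reduction of \cite{FPT}. A crossing periodic orbit is a Jordan curve, so its crossings of $\Sigma_i$ alternate in direction along that line. On either side of $\Sigma_i$, the component $\dot x$ is affine in $y$. Hence there are exactly two crossings, and $a_{12}^{i-1}a_{12}^i>0$.

Dividing the $i$th field by $-a^i_{12}$ changes neither the crossing orbits nor the eigenvalue ratios, so we assume $a_{12}^i=-1$. Let $\phi$ be continuous with $\phi'=a^i_{22}$ in the $i$th zone. Replacing $y$ by $y+\phi(x)$ gives \eqref{cf}. Here $F=a_{11}^ix+b_1^i+\phi(x)$, $a_i=-b_2^i-a_{22}^ib_1^i$, and $T_i$ and $D_i$ are the trace and determinant of the normalized matrix $A_i$.

\subsection{Transition maps and Poincar\'e half-maps}\label{sec:maps}
A \emph{carrier} $\Pi$ is a graph $h=Q(f)$ with $\deg Q\le2$, or a vertical line $f=e$. On $\Pi\times\R$ we consider, respectively, the affine field
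\[
X_\Pi:\quad \dot f=f-y,\ \ \dot y=Q'(f),\qquad\text{or}\qquad \dot h=e-y,\ \ \dot y=1 .
\]
In both cases the orbits satisfy $dh=(f-y)\,dy$. If $T_i\ne0$, the change $f=F(x)$ turns the $i$th field of \eqref{cf} into $T_iX_{\Pi_{2i}}$, with $Q'=g/T_i$ and $Q''=D_i/T_i^2$. If $T_i=0$, the two fields share the first integral $2h+(y-e)^2$, where $h=G(x)$.

A \emph{turning point} is a regular point of $X_\Pi$ with $y=f$. An \emph{upper} (\emph{lower}) \emph{branch} is a maximal arc of an orbit in $y>f$ (in $y<f$). Each branch is a graph over an arc of $\Pi$.

For $p,q\in\Pi$, the \emph{transition} $\tau$ from $p$ to $q$ sends $y$ to $z$ when $(p,y)$ and $(q,z)$ lie on the same branch. Given a direction on $\Pi$, the \emph{half-map} $\sigma$ at $p$ follows the upper branch through $(p,y)$ in that direction to a turning point, and returns along the lower branch to $(p,\sigma(y))$. On a vertical carrier we always take the direction of increasing $h$.

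Let $\Pi$ be a nonhorizontal graph and $\kappa=Q''$. The eigenvalues of $X_\Pi$ satisfy $\lambda_1+\lambda_2=1$ and $\lambda_1\lambda_2=\kappa$, and
\begin{equation}\label{ell}
\ell_j=\lambda_j(y-f)+Q'(f)\quad\text{satisfies}\quad\dot\ell_j=\lambda_j\ell_j .
\end{equation}
We call $\Pi$ resonant when $X_\Pi$ is. For $p\in\Pi$, put $e=f(p)$ and $m=Q'(e)$, and define
\begin{equation}\label{omega}
\omega_{\Pi,p}=\frac{(y-e)\,dy}{\kappa(y-e)^2+m(y-e)+m^2}.
\end{equation}

\begin{proposition}\label{maps}
The following statements hold.
\begin{enumerate}[\rm(a)]
\item A transition consists of increasing analytic diffeomorphisms
\[
\tau^+:(A^+,\infty)\to(B^+,\infty),\qquad \tau^-:(-\infty,A^-)\to(-\infty,B^-).
\]
Near infinity both are given by one convergent series
\begin{equation}\label{inf}
\tau(y)=y-\frac{h(q)-h(p)}{y}+O(y^{-2}),
\end{equation}
whose coefficients are polynomials in $p$, $q$, and the coefficients of $Q$.
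\item On a horizontal carrier, $\tau(y)=y$ and there is no half-map. On the vertical carrier $f=e$, we have $(\tau(y)-e)^2=(y-e)^2-2(h(q)-h(p))$ and $\sigma(y)=2e-y$.
\item On any other carrier, $\tau^*\omega_{\Pi,q}=\omega_{\Pi,p}$ and $\sigma^*\omega_{\Pi,p}=\omega_{\Pi,p}$. If $\Pi$ is resonant, with $\lambda_1/\lambda_2=d_1/d_2$ for coprime integers $d_1,d_2$, these maps preserve the rational first integral $R=\ell_1^{d_2}\ell_2^{-d_1}$.
\item A half-map is a decreasing analytic diffeomorphism between open intervals. If $\Pi$ is vertical or has real eigenvalues, it is the part $y>e$ of an analytic involution of an open interval, with fixed point $e$. If $m=0$, then $X_\Pi$ is a focus and $\sigma(y)=e-\gamma(y-e)$ with $0<\gamma\neq1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Solutions of $dy=dh/(f-y)$ do not meet, and they do not blow up over a compact arc. In the variable $v=1/y$ the equation becomes $dv=v^3dh/(1-fv)$, which is regular at $v=0$. This gives (a), and (b) is immediate.

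The field $X_\Pi$ has divergence $1$, and $V=\ell_1\ell_2$ satisfies $\dot V=V$. Hence the form $((y-f)\,dy+Q'\,df)/V$ is closed. It vanishes on $X_\Pi$ and restricts to \eqref{omega}. Together with \eqref{ell}, this gives (c).

Statement (d) is the description of half-maps in \cite{CF}; see also \cite[Propositions 1 and 3, Remark 1]{CFN}. With real eigenvalues, a half-map exists only at an invisible quadratic tangency, and it continues the analytic involution of that tangency.
\end{proof}

\subsection{The return map of a word}\label{sec:words}
From now on, a \emph{word} is any sequence $W=(\Pi_0,p_1,\dots,p_r,\Pi_r)$ of carriers and points $p_j\in\Pi_{j-1}\cap\Pi_j$, with $r\geq1$ and with directions on $\Pi_0$ and $\Pi_r$. For the word of \eqref{cf}, the directions on nonvertical end carriers are those of decreasing $x$ on $\Pi_0$ and of increasing $x$ on $\Pi_{2n}$. The other carriers are called \emph{inner}. A word is \emph{reduced} if no cancellation \eqref{cancel} applies.

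Let $\Lambda_{ij}$ be the composition of the transitions from $p_i$ to $p_j$, and put $\Lambda=\Lambda_{1r}$. These maps are also defined on two half-lines and satisfy \eqref{inf}. Let $\sigma_L$ be the half-map of $\Pi_0$ at $p_1$, and $\sigma_R$ that of $\Pi_r$ at $p_r$. The return map
\[
P_W=\sigma_R^{-1}\circ\Lambda\circ\sigma_L\circ\Lambda^{-1}
\]
is analytic on an open interval, possibly empty. We say that $W$ \emph{has an annulus} if
\begin{equation}\label{closing}
\sigma_R\circ\Lambda=\Lambda\circ\sigma_L
\end{equation}
on a nonempty open interval. In that case $P_W$ is the identity on its whole domain. The return map of \eqref{cf} is a restriction of $P_W$. So, under (H), the system has a crossing period annulus exactly when its word has an annulus.

A subword $(p_i,\Pi_i,\dots,p_j)$ with $i<j$ is \emph{null} if $p_i=p_j$ and $\Lambda_{ij}$ is the identity.

\begin{proposition}\label{words}
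The following statements hold.
\begin{enumerate}[\rm(a)]
\item A cancellation not involving the last letter replaces $P_W$ by an extension. So does the replacement of a null subword by its endpoint. Any cancellation that leaves at least one point preserves the property of having an annulus.
\item A word $(\Pi,p,\Pi)$ whose return map is defined somewhere has an annulus if and only if its two directions agree.
\item A reduced word with an annulus has a nonhorizontal inner carrier.
\end{enumerate}
\end{proposition}

\begin{proof}
Successive transitions on one carrier stay on one branch. A half-map preceded and followed by transitions on its own carrier uses the same two branches and the same turning point. This proves the first two claims of (a). The third follows by also reading the word backwards.

In (b), equal directions give $\sigma_L=\sigma_R$. With opposite directions, a solution of \eqref{closing} would give a periodic orbit of a field of divergence $1$.

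A reduced word violating (c) has at most one inner carrier. It therefore describes a system with $n=1$ and unbounded zones whose word does not collapse. By \cite[Theorem 1]{CFN}, as recalled in the Introduction, it has no annulus.
\end{proof}

For the word of \eqref{cf} with $\Pi_0=\Pi_{2n}$, the two directions agree exactly when $\sgn(T_n)=-\sgn(T_0)$.

\subsection{Chains of square roots}\label{sec:roots}
The next lemma gives the case of Cohen's theorem \cite{Co} that we need. We include a short proof.

\begin{lemma}\label{roots}
Let $y_0$ be transcendental over $\C$, and suppose that
\[
(y_j-e_j)^2=(y_{j-1}-e_j)^2+c_j,\qquad 1\le j\le s,
\]
with complex numbers $c_j\ne0$ and $e_j\neq e_{j+1}$. Then $\C(y_0,\dots,y_s)$ has degree $2^s$ over $\C(y_0)$. In particular, $y_s\notin\C(y_0)$ if $s\ge1$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. The hypothesis is symmetric under reversal of the chain. So $L=\C(y_0,\dots,y_{s-1})$ has degree $2^{s-1}$ over both $\C(y_0)$ and $\C(y_{s-1})$. We must show that $\Delta=(y_{s-1}-e_s)^2+c_s$ is not a square in $L$.

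Put $B_j=\{e_j\pm\sqrt{c_j}\}$. Two distinct numbers with midpoint $e_{j+1}$ cannot both lie in $B_j$. Hence we can choose a root $t_{s-1}\notin B_{s-1}$ of $(t-e_s)^2+c_s$. Given $t_j\notin B_j$, the equation $(t-e_j)^2=(t_j-e_j)^2-c_j$ has two distinct roots. Choose one as $t_{j-1}$, outside $B_{j-1}$ if $j>1$.

By the implicit function theorem, the first $s-1$ relations have a solution in power series in $y_{s-1}-t_{s-1}$ with constant terms $t_j$. Since $L$ has the maximal degree over $\C(y_{s-1})$, this solution embeds $L$ in the field of Laurent series. There $\Delta$ has order one, so it is not a square.
\end{proof}

\subsection{Cycles of differential relations}\label{sec:cycles}
Let $\mathcal K$ be an algebraically closed field of characteristic zero, with a derivation $\delta$ and field of constants $k$. In this subsection a \emph{form} is a form \eqref{omega} with $e,m,\kappa\in k$, $(m,\kappa)\ne(0,0)$, and nonresonant $\lambda_1,\lambda_2$.

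If $m=0$, the form is a multiple of $dy/(y-e)$, and we call it \emph{logarithmic}. If $m\neq0$, we call it \emph{rigid}. The only zero of a rigid form on the projective line is $e$, and there are two types.
\begin{enumerate}[(I)]
\item If $\kappa\ne0,1/4$, there are three simple poles. The residues are proportional to $\lambda_1$, $-\lambda_2$, $\lambda_2-\lambda_1$, so no two have a rational quotient.
\item If $\kappa=0$ or $\kappa=1/4$, there is one simple pole and one double pole.
\end{enumerate}
For $\alpha=a(y)\,dy$ and $u\in\mathcal K\setminus k$, put $\alpha[u]=a(u)\,\delta u$. We write $\xi\sim\eta$ when $\xi/\eta$ is a nonzero constant. A relation $\alpha[u]\sim\beta[v]$ is unaffected when $\delta$ is multiplied by a nonzero element of $\mathcal K$.

The following lemma is a version of an argument of Rosenlicht \cite{Ro}; see also \cite{HI}.

\begin{lemma}\label{mobius}
Let $M\supset k$ be an algebraically closed differential subfield of $\mathcal K$, and let $u,v\in\mathcal K\setminus M$ be algebraically dependent over $M$. Let $\alpha,\beta$ be forms with $\alpha[u],\beta[v]\in M$, one of them rigid. Then both are rigid, and there are a M\"obius map $\mu$ over $k$ and $c\in k\setminus\{0\}$ such that $v=\mu(u)$ and $\mu^*\beta=c\alpha$. In particular, $\alpha[u]\sim\beta[v]$.
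\end{lemma}

\begin{proof}
Write $\alpha=a\,dy$ and $\beta=b\,dy$. The field $L=M(u,v)$ is stable under $\delta$. Let $\partial$ be the $M$-derivation of $L$ with $a(u)\,\partial u=1$. The commutator $[\delta,\partial]$ vanishes on $M$ and at $u$, hence on $L$. Therefore $c=b(v)\,\partial v\neq0$ satisfies $\delta c=\partial(\beta[v])=0$. Thus $v^*\beta=c\,u^*\alpha$ on the smooth projective curve over $M$ with function field $L$.

A pull-back has simple poles over simple poles and multiple poles over multiple poles. It multiplies residues by positive integers. So both forms are rigid and of the same type.

In type (I), the three poles are distinguished by their residues modulo rational factors. We can therefore choose M\"obius functions $w$ of $u$ and $z$ of $v$, defined over $k$, such that
\[
r_0\frac{dw}{w}+r_1\frac{dw}{w-1}=s_0\frac{dz}{z}+s_1\frac{dz}{z-1},
\]
with $s_0/r_0$, $s_1/r_1$, and $(s_0+s_1)/(r_0+r_1)$ rational. As $r_0/r_1\notin\Q$, these three quotients have a common value $\theta$. The residues give $\operatorname{div}w=\theta\operatorname{div}z$, so $dw/w=\theta\,dz/z$. It follows that $dw/(w-1)=\theta\,dz/(z-1)$. Dividing these two identities gives $w=z$.

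In type (II), suitable $w$ and $z$ satisfy $dw/w+dw=\theta(dz/z+dz)$ with $\theta\in k$. The residues give $\theta\in\Q$ and $\operatorname{div}w=\theta\operatorname{div}z$. Hence $dw/w=\theta\,dz/z$ and $dw=\theta\,dz$, and again $w=z$.
\end{proof}

A \emph{link} is a quadruple $(u,\alpha;v,\beta)$ with $u,v\notin k$ and $\alpha[u]\sim\beta[v]$. It is \emph{firm} if $u$ and $v$ are algebraically independent over $k$ and at least one of its forms is rigid. A \emph{cycle} is a family of links $(u_j,\alpha_j;v_j,\beta_j)$, $j\in\mathbb Z/N\mathbb Z$, such that $v_j$ and $u_{j+1}$ are algebraically dependent over $k$. Each pair $(v_j,u_{j+1})$ is a \emph{junction}. The junction is \emph{balanced} if $\beta_j[v_j]\sim\alpha_{j+1}[u_{j+1}]$.

\begin{lemma}\label{cycle}
A cycle with at most one link that is not firm has a balanced junction.
\end{lemma}

\begin{proof}
We use induction on $N$. For $N=1$ the only junction is balanced. For $N\ge2$ there is a firm link. After renumbering and possibly reversing the cycle, it is the $N$th link and $\beta_N$ is rigid. Rescale $\delta$ so that $\delta u_N=1$.

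For $0\le i<N$, let $M_i$ be the algebraic closure of $k(u_{i+1},\dots,u_N)$. For $i\geq1$ we have $v_i\in M_i$. The field $M_{N-1}$ is differential. If $M_i$ is differential, then $\alpha_i[u_i]\sim\beta_i[v_i]\in M_i$, so $M_{i-1}$ is differential too.

Now $v_N\in M_0$ and $v_N\notin M_{N-1}$. Choose $1\le i<N$ with $v_N\in M_{i-1}\setminus M_i$. Then $u_i\notin M_i$, and Lemma \ref{mobius} applies to $u_i$ and $v_N$ over $M_i$. It gives
\[
\alpha_N[u_N]\sim\beta_N[v_N]\sim\alpha_i[u_i]\sim\beta_i[v_i].
\]

We obtain two shorter cycles. One consists of the links $1,\dots,i-1$ and the new link $(u_i,\alpha_i;v_N,\beta_N)$. The other consists of the links $i+1,\dots,N-1$ and the new link $(u_N,\alpha_N;v_i,\beta_i)$. In at least one of them all the old links are firm, so it has a balanced junction by induction. That junction is also a junction of the original cycle.
\end{proof}

\section{Characterization of crossing period annuli}\label{sec:proof}

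The three proofs rest on the following necessary condition. For $\cR\subset\Q$, call a carrier \emph{$\cR$-algebraic} if it is horizontal, vertical, or resonant with ratio in $\cR$.

\begin{lemma}\label{key}
For every $n$ there is a finite set $\cR_n\subset\Q$ with the following property. If a reduced word with at most $2n$ points has an annulus, then either all its carriers are $\cR_n$-algebraic, or it has a null subword whose carriers are all $\cR_n$-algebraic.
\end{lemma}

\begin{proof}
Suppose not. Take finite sets $\cR^\nu$ increasing to $\Q$ and a counterexample $W^\nu$ for each $\cR^\nu$. After passing to a subsequence, the number $r$ of points is fixed, and each index $j$ is of one of two kinds.
\begin{itemize}
\item \emph{Tame}: $\Pi_j^\nu$ is always horizontal, always vertical, or always resonant with one fixed ratio.
\item \emph{Wild}: $\Pi^\nu_j$ is always a nonhorizontal graph, and each resonant ratio occurs for only finitely many $\nu$.
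\end{itemize}
We may also assume that each slope $m$ of a wild carrier at an adjacent point vanishes for all $\nu$ or for none. Tame carriers are $\cR^\nu$-algebraic for large $\nu$. Hence, for large $\nu$,
\begin{equation}\label{star}
\text{some carrier is wild, and no null subword has only tame carriers.}
\end{equation}

\emph{Step 1: passage to one differential field.}
The annulus of $W^\nu$ gives nonconstant real analytic germs $y_j^{+,\nu}$ and $y_j^{-,\nu}$ of one parameter. They are the upper and lower ordinates of its closed orbits over $p_j^\nu$.

Fix a nonprincipal ultrafilter on the indices $\nu$; ``almost all'' refers to it. Let $\mathcal K$ be the algebraic closure of the ultrapower of the field of meromorphic germs at $0$. Its field of constants $k$ is the ultrapower of $\C$. The germs define $y_j^\pm\in\mathcal K\setminus k$, and the parameters define elements of $k$. A polynomial identity among such elements and their derivatives holds exactly when it holds for almost all $\nu$. The forms \eqref{omega} of wild carriers are nonresonant over $k$, so Subsection \ref{sec:cycles} applies to them.

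\emph{Step 2: dependent pairs.}
Let $u$ and $v$ be among the $y_j^\pm$, lying over points $p$ and $q$ of wild carriers $\Pi$ and $\Pi'$. Put $\alpha=\omega_{\Pi,p}$ and $\beta=\omega_{\Pi',q}$. Suppose that $u,v$ are algebraically dependent over $k$ and that $\alpha[u]\sim\beta[v]$. Rescale $\delta$ so that $\alpha[u]=1$, and apply Lemma \ref{mobius} with $M=k$. Either both forms are logarithmic, or both are rigid, $v=\mu(u)$, and $\mu^*\beta=c\alpha$. We claim the following.
\begin{enumerate}[(i)]
\item If $u$ and $v$ are both upper or both lower, then for almost all $\nu$ we have $p=q$, and the composite transition $\Theta$ from $u$ to $v$ is the identity. If the forms are rigid, then also $\Pi=\Pi'$.
\item If $\{u,v\}=\{y_j^+,y_j^-\}$ and $\Pi=\Pi'$, then the forms are logarithmic.
\end{enumerate}

Consider (i) with rigid forms. The map $\Theta$ is M\"obius on an interval, hence on a half-line. By \eqref{inf} it is the identity and $h(p)=h(q)$. So $\alpha$ and $\beta$ are proportional. Their zeros coincide, which gives $p=q$. The triples $(\kappa,m,m^2)$ of their denominators are proportional, hence equal, which gives $\Pi=\Pi'$.

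With logarithmic forms we have instead $(y-f(p))\Theta'(y)=c\,(\Theta(y)-f(q))$ for a constant $c$. By \eqref{inf}, $c=1$. So $\Theta$ is affine, and \eqref{inf} gives $\Theta=\mathrm{id}$ and $p=q$.

In (ii), suppose that $\alpha=\beta$ is rigid. The map $\mu\ne\mathrm{id}$ fixes the zero of $\alpha$ and permutes its poles, respecting their orders. So $\alpha$ has type (I), and $\mu$ has order two or three. For almost all $\nu$, the map $\mu$ is real and decreasing, which excludes order three. Thus $\mu$ fixes one pole, forcing $c=1$, and exchanges the other two. These then have equal residues, a contradiction.

\emph{Step 3: the links.}
In the cyclic sequence
\[
y_1^+,\dots,y_r^+,\ y_r^-,\dots,y_1^-,
\]
consecutive terms are related by a transition or a half-map. By Proposition \ref{maps}(c), each transition on a wild carrier gives a link. So does each half-map on a wild carrier with $m\neq0$. Every other step satisfies a nontrivial polynomial relation of degree independent of $\nu$, so its two terms are algebraically dependent over $k$.

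There is at least one link. Otherwise all inner carriers are tame and, by \eqref{star}, an end carrier is wild with $m=0$. Fix a large $\nu$ and say that $\sigma_L(y)=e-\gamma(y-e)$, where $0<\gamma\neq1$. Then $\Lambda\circ\sigma_L\circ\Lambda^{-1}$ continues $\sigma_R$ analytically to $+\infty$, where it is asymptotic to $-\gamma y$.

If $\Pi_r$ were tame, this map would preserve a rational function asymptotic to a multiple of $y^d$ with $d\ne0$. This is impossible, since $(-\gamma)^d\neq1$. So $\sigma_R(y)=e'-\gamma(y-e')$, with $e'=f(p_r)$.

Comparing Laurent coefficients at infinity in \eqref{closing} now gives $\Lambda(y)-e'=y-e$. By \eqref{inf}, $\Lambda=\mathrm{id}$ and $p_1=p_r$. Since $r>1$ by Proposition \ref{words}(c), this contradicts \eqref{star}.

The links therefore form a cycle, and all of them are firm. Indeed, a transition joins distinct points of a nonhorizontal graph, so one of its slopes is nonzero, and (i) gives independence. For a half-map, independence follows from (ii).

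\emph{Step 4: removal of the balanced junctions.}
A junction either stays among the upper terms, stays among the lower terms, or passes around one end of the word. In the last case it joins some $y_j^+$ and $y_j^-$, and the adjacent links belong to the same carrier. If such a junction is balanced, its forms are logarithmic by (ii).

Consider a balanced junction that stays on one side. By (i) and \eqref{star}, there is no carrier between its two links. Their carriers are then consecutive in a reduced word, hence different. By (i), the forms at this junction are also logarithmic.

Each link has at most one logarithmic form, and a half-map link has none. So the balanced junctions join disjoint pairs of transition links. Replace each such pair by the single link $(u_j,\alpha_j;v_{j+1},\beta_{j+1})$, whose two forms are rigid. If the junction stays on one side, the new link is firm by (i), because the two carriers differ. If it passes around an end, the new link is firm by (ii).

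We obtain a cycle of firm links with no balanced junction, contrary to Lemma \ref{cycle}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Take $\cR_n$ from Lemma \ref{key}. Condition (H) is necessary, so we assume it. If $W$ collapses, cancellations not involving the last letter reduce it to $(\Pi_0,p_{2n},\Pi_0)$. By Proposition \ref{words}(a,b), there is then an annulus exactly when $\sgn(T_n)=-\sgn(T_0)$. This part uses no assumption on the spectra.

Suppose that $W$ has an annulus and does not collapse. Its reduction has an annulus too, and Lemma \ref{key} applies to it. By hypothesis, its $\cR_n$-algebraic carriers are horizontal or vertical. In a run of such carriers in a reduced word, the two kinds alternate and consecutive points differ. By Proposition \ref{maps}(b), the vertical transitions of the run form a chain as in Lemma \ref{roots}.

A null subword made of these carriers would contain a vertical one, and Lemma \ref{roots} excludes this. So every carrier of the reduced word is horizontal or vertical. Then $\sigma_L$ and $\sigma_R$ are reflections. The map $\Lambda$ is a chain with centers $e_1,\dots,e_s$, where $s\ge1$ by Proposition \ref{words}(c), and $\sigma_R(e_s)\neq e_s$. Equation \eqref{closing} gives
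\[
\Lambda^{-1}\circ(\sigma_R\circ\Lambda\circ\sigma_R)=\sigma_L\circ\sigma_R .
\]
The left side is a chain with centers $\sigma_R(e_1),\dots,\sigma_R(e_s),e_s,\dots,e_1$. The right side is a translation. This contradicts Lemma \ref{roots}. \qed

\subsection{Proof of Theorem \ref{three}}
We begin with two computations for a carrier of ratio $2$, that is, with $\kappa=2/9$. With $u=y-f$ and $m=Q'(f)$, its first integral is a multiple of $(u+3m)^2/(2u+3m)$. Its half-map at $f=e$ is therefore the M\"obius involution with fixed points $e$ and $e-3m$.

If its vertex is at $f=-2$, the transition from $f=1$ to the vertex is
\[
J(z)=z+1/z,\qquad |z|>1 .
\]
In the coordinates $\zeta=(z-1)/(z+1)$ and $Z=(J-2)/(J+2)$, this map is $Z=\zeta^2$. The involution with fixed points $e_R\in(-1,1)$ and $1/e_R$ is $\zeta\mapsto c/\zeta$, where $c=\zeta(e_R)^2$. It descends to $Z\mapsto c^2/Z$, whose fixed points in the variable $J$ are $e_L=4e_R/(1+e_R^2)$ and $4/e_L$. Here $1/0$ means $\infty$.

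\emph{Sufficiency.}
Case (a) was treated above. In case (b), the computations give $\sigma_L\circ J=J\circ\sigma_R$. The involution $\sigma_R$ preserves the set $|z|>1$ of the projective line, on which $J$ is injective. So every orbit as in (H) is closed.

\emph{Necessity.}
Suppose that there is an annulus and that $W$ does not collapse. Write $\Pi=\Pi_2$, $p=p_2$, $q=p_3$, and let $\tau$ be the transition from $p$ to $q$. By Proposition \ref{words}(c), $\Pi$ is not horizontal and $(p,\Pi,q)$ survives in the reduced word.

That word has no null subword. Otherwise $\tau=\mathrm{id}$ and $h(p)=h(q)$. Then $\Pi$ is a parabola with nonzero slopes at $p$ and $q$, and $\omega_{\Pi,p}=\omega_{\Pi,q}$, although these forms have different zeros. By Lemma \ref{key}, each of $\Pi_0,\Pi,\Pi_4$ is vertical or resonant. In particular, $\sigma_L$ and $\sigma_R$ extend to analytic involutions fixing $e_L$ and $e_R$.

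Define $\theta^\pm$ by $|\tau^\pm(y)-B^\pm|\asymp|y-A^\pm|^{\theta^\pm}$ as $y\to A^\pm$. If $\Pi$ is resonant, let $\rho=\lambda_1/\lambda_2$ with $|\rho|>1$. Up to exchanging $p$ and $q$, the possibilities are as follows.
\[
\begin{array}{l|l}
\text{Equilibrium over the closed arc from $p$ to $q$}&\text{Exponents}\\ \hline
\text{none, with } h(p)<h(q)& 1/2,\ \ 1/2\\
\text{a saddle over an interior point}& -\rho,\ \ -1/\rho\\
\text{a saddle over } p& 1-\rho,\ \ 1-1/\rho\\
\text{a node over an interior point}& 1/2,\ \ 2\\
\text{a node over } p& 1/2,\ \ 1-1/\rho
\end{array}
\]

To check the first row, note that $h$ has a nondegenerate maximum along an orbit at every turning point. So both branches issuing from $(q,f(q))$ reach the line over $p$ transversally, and they bound the domains of $\tau^\pm$. For a saddle, the limiting orbits are the separatrices $\ell_1=0$ and $\ell_2=0$. The exponents are then read from the first integral $|\ell_1|^{\lambda_2}|\ell_2|^{-\lambda_1}$.

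For a node, we may assume $Q'(f(q))>0\ge Q'(f(p))$. The limiting upper branch issues from $(q,f(q))$ and stays in $\ell_1,\ell_2>0$, so it reaches the line over $p$ transversally. If $Q'(f(p))<0$, the limiting lower branch issues in the same way from $(p,f(p))$. If $Q'(f(p))=0$, it is the line $\ell_2=0$, and the first integral gives the exponent $1-1/\rho$.

Let $y_*$ be the left endpoint of the interval on which both sides of $\tau^-\circ\sigma_L=\sigma_R\circ\tau^+$ are defined. Then $y_*=A^+$ or $\sigma_L(y_*)=A^-$. Otherwise the limiting upper and lower ordinates would be distinct on both lines, and the interval could be extended. The involutions are local diffeomorphisms at the limiting points, and no exponent in the table equals $1$. Hence both equalities hold and $\theta^+=\theta^-$. This leaves the first row, and the last row with $\rho=2$.

In the first row, $B^+=B^-=f(q)$, so $e_R=f(q)$ and $p_3=p_4$. Let $\varsigma$ be the local involution of the tangency of $X_\Pi$ at $(q,f(q))$. The inverses $H^\pm$ of $\tau^\pm$ extend analytically to $e_R$, with a nondegenerate critical point there, and $H^\pm\circ\varsigma=H^\pm$. From $H^-\circ\sigma_R=\sigma_L\circ H^+$ we see that $\sigma_R\circ\varsigma\circ\sigma_R$ also preserves $H^-$. It therefore equals $\varsigma$. Thus $\sigma_R\circ\varsigma$ is an increasing involution, that is, the identity. So $(\Pi,q,\Pi_4)$ has an annulus, and Proposition \ref{words}(c) gives $\Pi=\Pi_4$. This contradicts the survival of $(p,\Pi,q)$.

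In the remaining case, normalize $f(p)=-2$ and $f(q)=1$. Then $\sigma_R(1)=-1$ and $\sigma_L(2)=-2$, so $|e_R|<1$ and $|e_L|<2$. Also $J\circ\sigma_R=\sigma_L\circ J$ near $1$. It follows that $\sigma_R(1/z)=1/\sigma_R(z)$ near $\pm1$. This identity continues $\sigma_R$ from $[-1,1]$ to an analytic orientation-reversing involution of the real projective line. Such an involution has exactly two fixed points, and one of them is $e_R$.

If $\Pi_4$ is resonant, this involution preserves the restriction of $R$. That function has three zeros and poles, all real or infinite and different from $e_R$, with orders $d_2$, $-d_1$, and $d_1-d_2$. Two of them must be exchanged, so two of the orders agree. This forces $d_1/d_2=2$. Hence $\Pi_4$ is vertical or has ratio $2$, and $\sigma_R$ is a M\"obius involution exchanging $\pm1$. Its fixed points are $e_R$ and $1/e_R$.

By the opening computation, $\sigma_L$ is the M\"obius involution with fixed points $e_L=4e_R/(1+e_R^2)$ and $4/e_L$. The argument just given shows that $\Pi_0$ is also vertical or of ratio $2$. The second fixed point of a half-map is $\infty$ for a vertical carrier, and $e-3m$ for ratio $2$. Since $m=g/T_i$, we obtain the conditions in (b). \qed

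\begin{remark}\label{examples}
In the following systems, $F=0$ and $g=2x$ in the two unbounded zones, so both half-maps are $y\mapsto-y$. None of their words collapses.
\begin{enumerate}[(1)]
\item Take $F=3x-2$ and $g=2x$ on $(0,1)$, a zone of ratio $2$. The transition from $x=1$ to $x=0$ is the odd map $J$, so all large orbits are periodic.
\item Take $g=-2x$ on $(0,2^{1/3})$, with $F=x$ on $(0,1)$ and $F=-x$ on $(1,2^{1/3})$. Both zones have ratio $-2$, with first integrals $y^3-3x^2y\mp2x^3$. The ordinates $y$ at $x=0$ and $z$ at $x=2^{1/3}$ satisfy $y^3=z^3-3\cdot2^{2/3}z$. This relation is odd, so all large orbits are periodic.
\item Take $F=3x-2\,\sgn(x)$ and $g=2x$ on $(-1,1)$. The transition across this strip is $J^{-1}\circ J$, so reduced words can have null subwords. After rescaling, this is a center at infinity in the case left open in \cite{CLZZ}.
\end{enumerate}
Subdividing a zone does not change the reduced word. Hence $2\in\cR_n$ for $n\geq2$, and $-2\in\cR_n$ for $n\ge3$.
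\end{remark}

\subsection{Proof of Theorem \ref{semi}}
Simplify the word of the system, in a fixed order and for as long as possible, by deleting null subwords and making cancellations that do not involve the last letter. Call the result $\widetilde W$. By Proposition \ref{words}(a), under (H) the system has a crossing period annulus exactly when $\widetilde W$ has an annulus.

Equality of two letters is a semialgebraic condition on the parameters. So is the nullity of a subword, by Proposition \ref{maps}(a) and Hilbert's basis theorem. Hence the parameter space splits into finitely many semialgebraic pieces, on each of which the simplification follows the same steps.

If $\widetilde W$ is not of the form $(\Pi,p,\Pi)$, then it is reduced, or becomes reduced when its last two letters are cancelled. The reduced word has the same set of carriers and no null subword. By Lemma \ref{key}, it can have an annulus only if all those carriers are $\cR_n$-algebraic.

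Define $\mathcal C_n$ as the set of parameters for which one of the following holds:
\begin{itemize}
\item $\widetilde W$ has the form $(\Pi,p,\Pi)$ and $\sgn(T_n)=-\sgn(T_0)$;
\item all carriers of $\widetilde W$ are $\cR_n$-algebraic and $\widetilde W$ has an annulus.
\end{itemize}
By the above and Proposition \ref{words}(b), this set gives the stated equivalence. The first condition is semialgebraic. In the second, the eigenvalues of the resonant fields $X_\Pi$ belong to a fixed finite set of rational numbers. By \eqref{ell}, their flows are Laurent polynomials in $\exp(t/d)$ for a fixed integer $d$. So all transitions and half-maps of $\widetilde W$, with their domains, are semialgebraic jointly in $y$ and the parameters. By the Tarski--Seidenberg theorem, the validity of \eqref{closing} on some interval is a semialgebraic condition. \qed

\end{document}
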